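\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\title[Large systolic ratio from flow boxes]{Contact forms with large systolic ratio from flow boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abbondandolo, Bramham, Hryniewicz and Salom\~ao proved that the systolic ratio is unbounded on the set of contact forms defining any given co-orientable contact structure on a closed three-manifold. We give a short proof of their theorem which relies only on Darboux's theorem and on Vitali's covering theorem. The same proof works in all higher dimensions.
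\end{abstract}

\maketitle

\section*{Introduction and main result}

On a closed Riemannian surface, the squared length of a shortest closed geodesic is at most a universal constant times the area. The first inequality of this kind is due to Loewner and concerns the torus. For general non-simply connected surfaces we refer to Gromov \cite{gro83}, and for the sphere to Croke \cite{cro88}. \'Alvarez Paiva, Balacheff and Tzanev \cite{apbt16} showed that such bounds persist for Finsler metrics.

Geodesic flows are examples of Reeb flows, and both sides of these inequalities have a meaning in contact geometry. Let $\alpha$ be a contact form on a closed three-manifold $M$, so that $\alpha\wedge d\alpha$ is a volume form, and write $\vol(E,\alpha)$ for the corresponding volume of a measurable set $E\subset M$. Throughout the paper, a contact structure is the kernel of such a form, that is, it is co-orientable. The Reeb vector field $R_\alpha$ is determined by $\imath_{R_\alpha}d\alpha=0$ and $\alpha(R_\alpha)=1$. Its flow preserves $\alpha$, and hence the volume. Since $M$ is compact and $R_\alpha$ has no zeros, among the periods of closed orbits there is a smallest one, $T_{\min}(\alpha)>0$. (Closed orbits exist by a theorem of Taubes \cite{tau07}. We do not need this fact, as one can set $T_{\min}=+\infty$ in their absence.) The systolic ratio of $\alpha$ is
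\[
\rho(M,\alpha):=\frac{T_{\min}(\alpha)^2}{\vol(M,\alpha)}.
\]

The systolic geometry of contact forms was initiated by \'Alvarez Paiva and Balacheff \cite{apb14}. They showed that a local maximizer of $\rho$ must be Zoll, meaning that all its Reeb orbits are closed and have the same minimal period. Conversely, Zoll forms are local maximizers in the $C^3$-topology, see \cite{ab23} and references therein. Globally, however, there is no bound. Abbondandolo, Bramham, Hryniewicz and Salom\~ao proved this first for the tight three-sphere \cite{abhs18} and then in general \cite{abhs19}. The aim of this paper is to give an elementary proof of their result:

\begin{theorem*}
Let $M$ be a closed $3$-manifold, $\xi$ a contact structure on it and $c$ a positive number. Then $\xi$ is the kernel of a contact form $\alpha$ with
\[
\rho(M,\alpha)\geq c.
\]
\end{theorem*}

The proof in \cite{abhs19} uses Giroux's theorem on supporting open books \cite{gir02} to construct a Reeb flow which is periodic on most of $M$. The periodic region is then filled with solid tori of small volume. These are suspensions of disc maps from \cite{abhs18} whose actions, periodic points and Calabi invariant are under control, and Gray stability is used to recover the given contact structure. Sa\u{g}lam extended this scheme to higher dimensions \cite{sag18}, and later found a simpler argument there \cite{sag20}. The latter is an induction on the dimension, again through open books, which takes the above theorem as its base case. The solid tori of \cite{abhs18,abhs19} are also the tool in the recent work of Geiges, Hedicke and Sa\u{g}lam \cite{ghs26} on Bott-integrable contact forms.

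Here we need no global model for the contact manifold, and the only operation we perform is to divide a contact form by an explicit function inside some flow boxes. In Section \ref{tubes} we show that disjoint round flow boxes of height $h$ can fill one sixth of the set of points which do not come back to themselves within time $h$. In Section \ref{plug} we describe a plug for such a box, which depends on one parameter and traps no orbits. For large values of the parameter it removes almost all the volume of the upper part of the box, and for small values it slightly twists the orbits. In Section \ref{theproof} we consider a contact form which almost minimizes the volume under the constraint $T_{\min}>1$. The first effect of the plug shows that, outside a set of small volume, all its orbits close up within time $2$. The second effect produces another almost minimizer, for which a definite fraction of these orbits no longer do so. This is possible only if the infimum of the volume is zero.

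Several ingredients have precedents. The ideas of removing volume by radial Hamiltonians on many small discs, and of breaking short orbits by a small rotation, come from the disc map of \cite{abhs18}. The first step in Section \ref{theproof} is a quantitative relative of the observation from \cite{apb14} that the volume of a non-Zoll form can be decreased without changing $T_{\min}$. Proposition \ref{packing} is a weak smooth version of Rokhlin's tower lemma from ergodic theory, and is proved by the greedy selection and tripling argument which is customary for covering lemmas.

\section{A special family of flow boxes}
\label{tubes}

We denote by $\D\subset\C$ the closed unit disc and by $(z,s)=(x+iy,s)$ the points of $\C\times\R$. On this space we consider the contact form
\[
\beta:=ds+\lambda, \qquad\mbox{where}\quad \lambda:=\tfrac12(x\,dy-y\,dx)=\tfrac12\im(\bar z\,dz).
\]
Its Reeb vector field is $\partial_s$ and its volume is the Lebesgue measure. For every $w\in\C$, the form $\beta$ is preserved by the affine map
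\[
L_w(z,s):=\bigl(w+z,\ s-\tfrac12\im(\bar w z)\bigr).
\]

Let $\alpha$ be a contact form on $M$, with Reeb flow $\phi^t$. By a \emph{chart} we mean an embedding $\Psi$ of an open subset of $\C\times\R$ into $M$ such that $\Psi^*\alpha=\beta$. A \emph{tube} of height $h>0$ and radius $r>0$ is a set
\[
W=\Psi(r\D\times[0,h]),
\]
together with the chart $\Psi$, whose domain is required to contain $r\D\times[0,h]$. Its volume is $\pi r^2h$. Its \emph{fibres} $\Psi(\{z\}\times[0,h])$, $z\in r\D$, are pairwise disjoint embedded orbit arcs of duration $h$. In particular, $W$ is contained in the invariant set
\[
N_h(\alpha):=\{p\in M \mid \phi^t(p)\neq p \mbox{ for all } t\in(0,h]\}.
\]

We shall use two classical facts. Darboux's theorem \cite[Theorem 2.5.1]{gei08} says that every point of $M$ is the image of the origin under some chart. Vitali's covering theorem \cite[Theorem 2.2]{mat95} says that if a family of closed round discs contains arbitrarily small discs centred at each point of a set $U\subset\C$, then countably many pairwise disjoint members of the family cover $U$ up to a null set.

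\begin{proposition}
\label{packing}
For every $h>0$ the set $N_h(\alpha)$ is open, and there are finitely many pairwise disjoint tubes of height $h$ whose union $A$ satisfies
\[
\vol(A,\alpha)\geq\tfrac16\vol(N_h(\alpha),\alpha).
\]
\end{proposition}

\begin{proof}
Let $p\in N_h(\alpha)$. Restricting a Darboux chart to $\{s=0\}$, we get an embedding $\psi$ of a neighborhood of $0\in\C$ with $\psi(0)=\phi^{-h/2}(p)$ and $\psi^*\alpha=\lambda$. Since $\phi^s$ preserves $\alpha$ and $\alpha(R_\alpha)=1$, the map $\Psi(z,s):=\phi^s(\psi(z))$ satisfies $\Psi^*\alpha=\beta$, and so it is a local diffeomorphism. It is injective on the compact set $\{0\}\times[0,h]$, because $p\in N_h(\alpha)$, and therefore on a neighborhood of this set. Thus $p$ is an interior point of a tube of height $h$.

It follows that $N_h(\alpha)$ is open and is a countable union of tubes of height $h$. We fix finitely many of them, $W_j=\Psi_j(r_j\D\times[0,h])$ for $1\leq j\leq m$, such that
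\[
\vol(W_1\cup\dots\cup W_m,\alpha)\geq\tfrac56\vol(N_h(\alpha),\alpha).
\]

These tubes may overlap, and we select the disjoint ones in $m$ rounds. Let $A_{j-1}$ be the compact union of the tubes selected before round $j$, with $A_0=\emptyset$. Let $U_j$ be the relatively open set of those $w\in r_j\D$ for which the fibre of $W_j$ over $w$ misses $A_{j-1}$. If $w\in U_j$, then for all sufficiently small $r>0$ the set
\[
\Psi_j\circ L_w\,(r\D\times[0,h])
\]
is a tube of height $h$ which misses $A_{j-1}$. In the chart $\Psi_j$ it lies over the disc $w+r\D$, so disjoint discs give disjoint tubes. By Vitali's theorem, we can choose finitely many of these discs which are pairwise disjoint and have total area at least $\frac12\area(U_j)$. Adding the corresponding tubes to $A_{j-1}$, we obtain a set $A_j$ with
\begin{equation}
\label{round}
h\area(U_j)\leq 2\vol(A_j\setminus A_{j-1},\alpha).
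\end{equation}

Set $A:=A_m$. A fibre of $W_j$ either lies over $U_j$ or meets $A$. In the second case it is contained in $\phi^{-h}(A)\cup A\cup\phi^h(A)$, because $A$ is a union of orbit arcs of duration $h$. Since the flow preserves the volume, (\ref{round}) yields
\[
\tfrac56\vol(N_h(\alpha),\alpha)\leq\sum_{j=1}^m h\area(U_j)+3\vol(A,\alpha)\leq5\vol(A,\alpha). \qedhere
\]
\end{proof}

\section{Construction of a one-parameter plug}
\label{plug}

In this section we modify the contact form in the part of each tube which lies above height $1$. Points of a tube are denoted by their coordinates $(z,s)$, and $r$ stands for the radius of the tube under consideration.

\begin{proposition}
\label{theplug}
Let $\alpha$ be a contact form on $M$ with $T_{\min}(\alpha)>1$, and let $A$ be the union of finitely many pairwise disjoint tubes of height $h>1$. Then there are contact forms $\alpha_\kappa$, $\kappa>0$, with $\ker\alpha_\kappa=\ker\alpha$ and such that:
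\begin{enumerate}[(i)]
\item outside the open cylinders $\{|z|<r,\ 1<s<h\}$ of the tubes, $\alpha_\kappa$ and $\alpha$ have the same Reeb vector field and the same volume form;
\item $\vol(M,\alpha_\kappa)\leq\vol(M,\alpha)$, and
\[
\lim_{\kappa\to+\infty}\vol(M,\alpha_\kappa)=\vol(M,\alpha)-\bigl(1-\tfrac1h\bigr)\vol(A,\alpha);
\]
\item $T_{\min}(\alpha_\kappa)>1$;
\item if $\kappa h<2\pi$ and $0<|z|<r$, then the orbit of $R_{\alpha_\kappa}$ through the point $(z,h)$ of a tube contains a point $(z',0)$ of the same tube with $z'\neq z$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a tube of radius $r$, choose a smooth function $a:\R\to[0,1]$ which is positive exactly on $(1,h)$, and a smooth function $b:\R\to[0,+\infty)$ with
\[
-1\leq b'<0 \quad\mbox{on } (-\infty,r^2/2), \qquad b=0 \quad\mbox{on } [r^2/2,+\infty).
\]
Set $u:=|z|^2/2$ and
\[
H:=1+\kappa\,a(s)\,b(u).
\]
This smooth function on $\C\times\R$ is larger than $1$ on the cylinder $\{|z|<r,\ 1<s<h\}$, and $H-1$ vanishes to infinite order at all other points. Hence we get a smooth contact form $\alpha_\kappa$ satisfying (i) by taking $\beta/H$ in each tube and $\alpha$ elsewhere. The volume form of $\beta/H$ is $H^{-2}\beta\wedge d\beta$, so (ii) follows from dominated convergence.

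Next we compute the Reeb vector field of $\beta/H$, that is, the contact vector field with Hamiltonian $H$ (cf.\ \cite[Section 2.3]{gei08}). The vector fields $Y(z):=z/2$ and $\Theta(z):=iz$ on $\C$ satisfy
\[
\lambda(Y)=du(\Theta)=0,\qquad \lambda(\Theta)=du(Y)=u,\qquad \imath_Yd\lambda=\lambda,\qquad \imath_\Theta d\lambda=-du.
\]
Denoting the partial derivatives of $H$ by $H_u$ and $H_s$, we deduce that
\[
X:=(H-uH_u)\,\partial_s+H_s\,Y+H_u\,\Theta
\]
satisfies $\beta(X)=H$, $dH(X)=HH_s$ and $\imath_Xd\beta=H_s\beta-dH$. Therefore,
\[
H^2\,\imath_Xd(\beta/H)=H\,\imath_Xd\beta-dH(X)\,\beta+\beta(X)\,dH=0,
\]
and $X$ is the Reeb vector field of $\beta/H$. Its orbits are the solutions of
\begin{equation}
\label{ode}
\dot s=H-uH_u,\qquad \dot z=\bigl(\tfrac12H_s+iH_u\bigr)z.
\end{equation}
The sets $\{z=0\}$ and $\{|z|=r\}$ are invariant, and hence so is $\{0<|z|<r\}$. Moreover, $\dot s\geq1$ because $H_u\leq0$. So every point of the tube lies on an orbit arc, of duration at most $h$, which runs inside the tube from some point $(z',0)$ to some point $(z,h)$.

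By (i), this arc begins with the segment $\{z'\}\times[0,1]$, which is embedded and has duration $1$. Thus a closed orbit of $R_{\alpha_\kappa}$ which meets $A$ has period larger than $1$. A closed orbit which misses $A$ is a closed orbit of $R_\alpha$. This proves (iii).

Finally, assume that $0<|z|<r$. By (\ref{ode}), along the above arc the argument of the $\C$-coordinate varies at the rate $H_u=\kappa\,a(s)\,b'(u)$. This rate belongs to $[-\kappa,0]$ and is negative while $1<s<h$. The total variation then lies in $[-\kappa h,0)$, so it is not a multiple of $2\pi$ when $\kappa h<2\pi$. This proves (iv).
\end{proof}

\section{Proof of the main theorem}
\label{theproof}

Let $\mathcal{F}$ be the set of contact forms $\alpha$ with $\ker\alpha=\xi$ and $T_{\min}(\alpha)>1$. It is not empty, as it contains all large multiples of any contact form defining $\xi$. Set
\[
v:=\inf_{\alpha\in\mathcal{F}}\vol(M,\alpha).
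\]
Since $\rho(M,\alpha)>1/\vol(M,\alpha)$ for $\alpha\in\mathcal{F}$, it suffices to show that $v=0$.

The first step is the inequality
\begin{equation}
\label{key}
\vol(N_2(\alpha),\alpha)\leq12\,\bigl(\vol(M,\alpha)-v\bigr)\qquad\forall\alpha\in\mathcal{F}.
\end{equation}
To prove it, apply Proposition \ref{packing} with $h=2$, and then Proposition \ref{theplug} to the resulting union of tubes $A$. The forms $\alpha_\kappa$ belong to $\mathcal{F}$ by (iii), so (ii) gives
\[
v\leq\vol(M,\alpha)-\tfrac12\vol(A,\alpha)\leq\vol(M,\alpha)-\tfrac1{12}\vol(N_2(\alpha),\alpha),
\]
which is (\ref{key}).

For the second step, let $\epsilon>0$ and choose $\alpha\in\mathcal{F}$ with $\vol(M,\alpha)<v+\epsilon$. Fix $h\in(1,2)$ with $h<T_{\min}(\alpha)$. Then $N_h(\alpha)=M$, so Proposition \ref{packing} provides disjoint tubes of height $h$ whose union $A$ has volume at least $v/6$. Let $\alpha'$ be the contact form which Proposition \ref{theplug} associates to these tubes for $\kappa=1$. By (ii) and (iii), also $\alpha'$ belongs to $\mathcal{F}$ and has volume less than $v+\epsilon$. Let $E$ be the union, over all the tubes, of the sets $\{0<|z|<r,\ 0\leq s\leq1\}$. Then
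\begin{equation}
\label{volE}
\vol(E,\alpha)=\frac{\vol(A,\alpha)}{h}\geq\frac{v}{12}.
\end{equation}
We claim that
\begin{equation}
\label{claim}
E\subset N_2(\alpha)\cup N_2(\alpha').
\end{equation}

Indeed, let $p=(z,s)\in E$ lie on a closed orbit $\gamma$ of $R_\alpha$ of period at most $2$. The set $\gamma\cap A$ is a union of pairwise disjoint fibres. Each of them has duration $h>1$, so the fibre through $p$ is the only one. The rest of $\gamma$ is then an arc in $M\setminus A$ which leads from $(z,h)$ to $(z,0)$. By (i), the orbit $\gamma'$ of $R_{\alpha'}$ through $p$ contains the segment $\{z\}\times[0,1]$ and, going backwards in time, this arc and the point $(z,h)$. By (iv), it also contains a point $(z',0)$ with $z'\neq z$, and hence the segment $\{z'\}\times[0,1]$. So $\gamma'$ contains two disjoint compact arcs of duration $1$, and it cannot be a closed orbit of period at most $2$. This proves (\ref{claim}).

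The volume forms of $\alpha$ and $\alpha'$ agree on $E$. Combining (\ref{volE}) and (\ref{claim}) with inequality (\ref{key}) for both $\alpha$ and $\alpha'$, we find
\[
\frac{v}{12}\leq\vol(N_2(\alpha),\alpha)+\vol(N_2(\alpha'),\alpha')<24\,\epsilon.
\]
As $\epsilon$ is arbitrary, $v=0$, and the theorem follows. \qed

\begin{remark*}
The proof applies, with the same constants, to a closed contact manifold of any dimension $2n+1\geq3$. One replaces $\C$ by $\C^n$, discs by balls, the area by the measure $(d\lambda)^n$, the products $\bar z\,dz$ and $\bar wz$ by the corresponding sums over the coordinates, and $H^{-2}$ by $H^{-n-1}$. The equations (\ref{ode}) do not change. They show that $z(t)=\zeta(t)z(0)$ for a non-vanishing complex function $\zeta$, and in the proof of (iv) one considers the argument of $\zeta$. Thus every co-orientable contact structure in these dimensions is defined by contact forms with $T_{\min}>1$ and arbitrarily small volume, which is Sa\u{g}lam's generalization of the theorem \cite{sag18,sag20}.
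\end{remark*}

\end{document}
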